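\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\A{\mathbb A}
\newcommand\PP{\mathbb P}
\newcommand\FF{\mathbf F}
\newcommand\OO{\mathbf O}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\h{\mathbf h}
\newcommand\id{\mathrm{id}}
\newcommand\aff{\mathrm{aff}}
\newcommand\tF{\tilde F}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Schubert polynomials via lattice chains]{Affine Grassmannian Schubert polynomials via lattice chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

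\begin{document}

\begin{abstract}
We give a short proof of Lam's theorem that $k$-Schur functions and
affine Schur functions represent the homology and cohomology Schubert
classes of the affine Grassmannian of $SL(n,\C)$. The proof uses only
ordinary (co)homology. Its one computation is a telescoping sum of
first Chern classes on towers of projective lines.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$, put $k=n-1$, and let $\Gr$ be the affine Grassmannian of
$G=SL(n,\C)$. Multiplication of based loops in $K=SU(n)$ turns
$H_*(\Gr)$ and $H^*(\Gr)$ into a dual pair of Hopf algebras, each with
a Schubert basis. By work of Bott~\cite{Bot}, they are a subring and a
quotient of the ring of symmetric functions. Lam
\cite[Theorem 7.1]{Lam08} proved that the Schubert bases are then the
$k$-Schur functions~\cite{LLM,LM} and the affine Schur
functions~\cite{Lam06,LM}, as conjectured by Shimozono and, in
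cohomology, made precise by Morse. We reprove this result
(Theorem~\ref{thm:main}), over $\Z$ and with its Hopf structures.

\medskip

Lam's proof takes place in the nilHecke ring of Kostant and
Kumar~\cite{KK}. It uses their description of equivariant structure
constants, Peterson's isomorphism~\cite{Pet} of the equivariant
homology of $\Gr$ with a centralizer subalgebra, and the theory of
non-commutative $k$-Schur functions from~\cite{Lam06}. It is completed
by two calculations with the sums $\h_r$ of cyclically decreasing
elements: a case analysis of their commutation with scalars, and a
longer expansion of their coproduct. The later account~\cite{Lam10}
also goes through Peterson's subalgebra.

We use none of these results. The homology of the affine flag variety
$\Fl$ is additively the affine nilCoxeter algebra, and letting based
loops act on the base point of $\Fl$ defines a map
$j:H_*(\Gr)\to H_*(\Fl)$. The proof consists of three observations:
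\begin{itemize}
\item $j$ is a ring homomorphism, because loops preserve the
$\PP^1$-fibrations of $\Fl$;
\item a class lies in the image of $j$ if it is killed by the Chern
classes of the tautological line bundles; and
\item $\h_r$ is killed by these Chern classes, because each is a
difference of two classes that both send $\h_r$ to $\h_{r-1}$.
\end{itemize}
It follows that $\h_r$ is the image of the class of a projective space
$\PP^r\subset\Gr$. The coproduct of that class is known at sight, and
the theorem becomes a restatement of the definition of affine Schur
functions. Besides textbook topology, we quote only the standard facts
(F1)--(F3) of Section~\ref{sec:geom} and the basis property
(Theorem~\ref{thm:basis}) that is needed to define the $k$-Schur
functions. Bott's theorem for $SU(n)$ and the commutativity of the
$\h_r$ come out as corollaries.

\medskip

The closest earlier work is~\cite{Lam08} itself. The map $j$ is the
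non-equivariant form of Peterson's map, and the plan of recognizing
its image by an annihilation property is Lam's: our
Lemma~\ref{lem:criterion} and Proposition~\ref{prop:annihilate} are
topological counterparts of \cite[Propositions 5.4 and 7.2]{Lam08}.
The module structure in Lemma~\ref{lem:hom} is dual to a coproduct
formula of Lam, Lee and Shimozono~\cite{LLS}. Operators sending $\h_r$
to $\h_{r-1}$ were found combinatorially by Berg, Saliola and
Serrano~\cite{BSS}; Lee~\cite{Lee} identified them with cap products,
using Lam's coproduct calculation. Projective spaces as generators of
$H_*(\Gr)$ go back to Bott and Mitchell~\cite{Bot,Mit}.
Magyar~\cite{Mag} also works with compact loop groups and Demazure
operators, and quotes Lam's theorem for the link with $k$-Schur
functions. Our contribution is the direct computation of
Section~\ref{sec:annihilate}, together with the observation that the
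equivariant theory and the coproduct calculation can be dropped.

\bigskip

{\bf Organisation.} Section~\ref{sec:geom} recalls the lattice models
of $\Gr$ and $\Fl$. Section~\ref{sec:j} establishes the first two
observations above. Section~\ref{sec:sym} defines the symmetric
functions. The main theorem is stated and proved in
Section~\ref{sec:main}, and Section~\ref{sec:final} records some
consequences.

\section{Homology and cohomology of the affine Grassmannian}
\label{sec:geom}

The material here is standard; see \cite[Chapters 7 and 13]{Kum} and
\cite[Chapter 8]{PS}. Coefficients are always in $\Z$. Ind-varieties
carry the direct limit of the analytic topologies, and $H^*$ means
$\bigoplus_d H^d$.

\subsection{Affine Weyl group}
Let $W_\aff$ be the affine symmetric group, with simple generators
$s_i$ for $i\in\Z/n\Z$ and length function $\ell$. An element is
\emph{Grassmannian} if none of $s_1,\dots,s_{n-1}$ is a right descent
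of it. These elements form the set $W^0$.

The \emph{affine nilCoxeter algebra} $\A_0$ has a $\Z$-basis
$\{A_w\mid w\in W_\aff\}$, with $A_vA_w=A_{vw}$ if
$\ell(vw)=\ell(v)+\ell(w)$ and $A_vA_w=0$ otherwise. It is generated
by the elements $A_i=A_{s_i}$. We write $\ip{z,A_w}$ for the
coefficient of $A_w$ in $z\in\A_0$.

\subsection{Lattice chains}
Let $\FF=\C((t))$ and $\OO=\C[[t]]$. A \emph{lattice} is a free
$\OO$-submodule of $\FF^n$ of rank $n$. Extend the standard basis
$e_1,\dots,e_n$ of $\FF^n$ to all integer indices by $e_{i-n}=te_i$,
and set
\[
E_i=\OO e_{i-n+1}\oplus\dots\oplus\OO e_i .
\]
Then $\Gr=G(\FF)/G(\OO)$ is the set of lattices in the $G(\FF)$-orbit
of $E_0$. The affine flag variety $\Fl$ is the set of chains of
lattices $L_\bullet=(L_i)_{i\in\Z}$ with
\[
L_0\in\Gr,\qquad L_{i-1}\subset L_i,\qquad
\dim_\C L_i/L_{i-1}=1,\qquad L_{i-n}=tL_i .
\]
The projection $q:\Fl\to\Gr$, $L_\bullet\mapsto L_0$, is the bundle of
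complete flags in the rank $n$ vector bundle $t^{-1}L_0/L_0$.
Forgetting the lattices with index congruent to $i$ modulo $n$ gives a
$\PP^1$-bundle $\pi_i:\Fl\to\Fl_i$, with fibres
$\PP(L_{i+1}/L_{i-1})$.

The orbits on $\Fl$ of the Iwahori subgroup stabilizing $E_\bullet$
are affine cells indexed by $W_\aff$. Their closures are the Schubert
varieties $X_w$, of dimension $\ell(w)$, with $X_\id=\{E_\bullet\}$.
We need two parts of the Bruhat decomposition.

\begin{itemize}
\item[(F1)] The classes $[X_w]$, $w\in W_\aff$, form a basis of
$H_*(\Fl)$. For $w\in W^0$, the map $q$ takes $X_w$ birationally to a
Schubert variety of $\Gr$, and the classes $\sigma_w=q_*[X_w]$ form a
basis of $H_*(\Gr)$. For $w\notin W^0$ we have $q_*[X_w]=0$.
\item[(F2)] If $\ell(ws_i)>\ell(w)$, then $\pi_i$ maps $X_w$
birationally to its image and $X_{ws_i}=\pi_i^{-1}\pi_i(X_w)$.
Otherwise $\dim\pi_i(X_w)<\ell(w)$.
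\end{itemize}
The basis of $H^*(\Gr)$ dual to $\{\sigma_w\}$ is written
$\{\sigma^w\}$. From now on we identify $H_*(\Fl)$ with $\A_0$ by
$[X_w]=A_w$.

\subsection{Based loops}
Let $\Omega\subset G(\C[t,t^{-1}])$ be the group of Laurent polynomial
loops $\gamma:S^1\to K$ with $\gamma(1)=1$. As a subgroup of $G(\FF)$,
it acts continuously on $\Gr$, $\Fl$ and $\Fl_i$.

\begin{itemize}
\item[(F3)] The map $\gamma\mapsto\gamma E_0$ is a homeomorphism
$\Omega\to\Gr$, and the inclusion of $\Omega$ in the full based loop
group $\Omega K$ is a homotopy equivalence
\cite[Sections 8.3 and 8.6]{PS}.
\end{itemize}
We identify $\Omega$ with $\Gr$. The Hopf algebra $H_*(\Gr)$ has its
product induced by the group law of $\Omega$ and its coproduct
$\Delta$ induced by the diagonal; its graded dual is $H^*(\Gr)$. The
product is commutative, since $\Omega K$ is homotopy commutative and
all classes have even degree.

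\section{The $j$-homomorphism}
\label{sec:j}

Define $\iota:\Omega\to\Fl$ by $\iota(\gamma)=\gamma E_\bullet$, and put
\[
j=\iota_*:H_*(\Gr)\longrightarrow H_*(\Fl)=\A_0 .
\]
Since $q\circ\iota=\id$, we have $q_*\circ j=\id$. By (F1) this says
that
\begin{equation}\label{eq:coeff}
\ip{\xi,\sigma^w}=\ip{j(\xi),A_w}
\qquad\text{for }\xi\in H_*(\Gr),\ w\in W^0 .
\end{equation}

\begin{lemma}\label{lem:hom}
The map $j$ is a ring homomorphism.
\end{lemma}

\begin{proof}
A $\PP^1$-bundle $\pi:P\to B$ has a Gysin map
$\pi^!:H_d(B)\to H_{d+2}(P)$. It is natural for pullbacks of bundles,
is compatible with cross products, and sends the class of a subvariety
to the class of its preimage. So (F2) gives the usual push-pull
formula (compare~\cite{BGG})
\[
\pi_i^!\,\pi_{i*}\,z=zA_i\qquad\text{for }z\in\A_0 .
\]

Let $a:\Omega\times\Fl\to\Fl$ and $\bar a:\Omega\times\Fl_i\to\Fl_i$
be the actions. The formula $\xi*z=a_*(\xi\times z)$ makes $\A_0$ a
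left $H_*(\Gr)$-module, and $j(\xi)=\xi*1$. Each loop maps the fibres
of $\pi_i$ to fibres by projective linear isomorphisms. Hence $a$
exhibits $\id\times\pi_i$ as the pullback of $\pi_i$ along $\bar a$,
and
\[
\xi*(zA_i)=a_*(\id\times\pi_i)^!(\xi\times\pi_{i*}z)
=\pi_i^!\,\bar a_*(\xi\times\pi_{i*}z)=(\xi*z)A_i .
\]
The $A_i$ generate $\A_0$, so $\xi*z=(\xi*1)z=j(\xi)z$ for all $z$.
Therefore $j(\xi\xi')=\xi*(\xi'*1)=j(\xi)j(\xi')$. Clearly $j(1)=1$.
\end{proof}

For $i\in\Z$ let $y_i=c_1(L_i/L_{i-1})\in H^2(\Fl)$.

\begin{lemma}\label{lem:criterion}
If $z\in H_*(\Fl)$ satisfies $y_i\cap z=0$ for all $i$, then
$z=j(q_*z)$.
\end{lemma}

\begin{proof}
The line bundle $\iota^*(L_i/L_{i-1})$ has the nowhere vanishing
section $\gamma\mapsto\gamma e_i$. So $\iota^*y_i=0$, and $y_i$ kills
the image of $j$. Thus $z'=z-j(q_*z)$ is killed by every $y_i$ and by
$q_*$. Since $q$ is a flag bundle, the Leray--Hirsch theorem shows
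that $H^*(\Fl)$ is generated as a ring by $q^*H^*(\Gr)$ and
$y_1,\dots,y_n$. Hence $z'$ pairs to zero with every cohomology class.
As $H_*(\Fl)$ is free, $z'=0$.
\end{proof}

\section{$k$-Schur functions}
\label{sec:sym}

\subsection{Symmetric functions}
Let $\Lambda$ be the ring of symmetric functions over $\Z$, with its
complete and monomial bases $h_\lambda(x)$ and $m_\lambda(x)$ and its
coproduct $h_r(x)\mapsto\sum_{a+b=r}h_a(x)\otimes h_b(x)$;
see~\cite{Mac}. Put
\[
\Lambda_n=\Z[h_1(x),\dots,h_{n-1}(x)],\qquad
\Lambda^n=\Lambda/(m_\lambda(x)\mid\lambda_1\ge n).
\]
These are graded dual Hopf algebras under the Hall pairing
$\ip{h_\lambda(x),m_\mu(x)}=\delta_{\lambda\mu}$.

\subsection{Affine Schur functions and $k$-Schur functions}
A word in the alphabet $\Z/n\Z$ is \emph{cyclically decreasing} if its
letters are distinct and $i+1$ comes before $i$ whenever both occur.
Every proper subset $I\subsetneq\Z/n\Z$ is the set of letters of such
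a word $i_1\cdots i_r$. The word is reduced and is unique up to
commutations, so $w_I=s_{i_1}\cdots s_{i_r}$ depends only on $I$. For
$0\le r\le n-1$ put
\[
\h_r=\sum_{|I|=r}A_{w_I}\in\A_0 .
\]

\begin{definition}[\cite{Lam06}]\label{def:F}
The \emph{affine Stanley symmetric function} of $w\in W_\aff$ is
\[
\tF_w(x)=\sum_{a}\ip{\cdots\h_{a_2}\h_{a_1},A_w}\,
x_1^{a_1}x_2^{a_2}\cdots,
\]
summed over finitely supported sequences $a$ with $0\le a_i\le n-1$.
For $w\in W^0$ it is called an \emph{affine Schur function}.
\end{definition}

\begin{theorem}[\cite{Lam06,LM}]\label{thm:basis}
The $\tF_w(x)$ are symmetric, and those with $w\in W^0$ form a
$\Z$-basis of $\Lambda^n$.
\end{theorem}

The basis property is purely combinatorial: the affine Schur functions
are unitriangular with respect to the $m_\lambda(x)$. The
\emph{$k$-Schur functions} $s^{(k)}_w(x)$, $w\in W^0$, are defined to
be the dual basis of $\Lambda_n$. These are the definitions used
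in~\cite{Lam08}.

\section{Affine Grassmannian Schubert polynomials}
\label{sec:main}

\begin{theorem}[Lam]\label{thm:main}
The linear maps
\begin{align*}
\theta&:H_*(\Gr)\to\Lambda_n, & \sigma_w&\mapsto s^{(k)}_w(x),\\
\theta'&:H^*(\Gr)\to\Lambda^n, & \sigma^w&\mapsto\tF_w(x),
\end{align*}
where $w$ runs over $W^0$, are isomorphisms of Hopf algebras.
\end{theorem}

For $0\le r\le n-1$ write $\sigma_r=\sigma_{s_{r-1}\cdots s_1s_0}$, so
that $\sigma_0=1$. We deduce the theorem from two propositions, which
are proved in Sections~\ref{sec:annihilate} and~\ref{sec:coproduct}.

\begin{proposition}\label{prop:annihilate}
We have $y_i\cap\h_r=0$ for all $i\in\Z$ and $0\le r\le n-1$.
\end{proposition}

\begin{proposition}\label{prop:coproduct}
We have $\Delta(\sigma_r)=\sum_{a+b=r}\sigma_a\otimes\sigma_b$ for
$0\le r\le n-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $i\in I$ and $i-1\notin I$, then $s_i$ is a right descent of $w_I$.
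So the only Grassmannian $w_I$ with $|I|=r$ is $s_{r-1}\cdots s_1s_0$,
and $q_*\h_r=\sigma_r$ by (F1). Proposition~\ref{prop:annihilate} and
Lemma~\ref{lem:criterion} now give
\begin{equation}\label{eq:key}
j(\sigma_r)=\h_r .
\end{equation}

Let $\kappa:\Lambda_n\to H_*(\Gr)$ be the ring homomorphism with
$\kappa(h_r(x))=\sigma_r$. It respects coproducts by
Proposition~\ref{prop:coproduct}, and it respects counits for reasons
of degree. It is therefore a homomorphism of Hopf algebras.

Let $w\in W^0$, and let $\lambda=(\lambda_1,\dots,\lambda_l)$ be a
partition with $\lambda_1<n$. By \eqref{eq:coeff},
Lemma~\ref{lem:hom}, \eqref{eq:key} and Definition~\ref{def:F},
\begin{equation}\label{eq:pairing}
\ip{\kappa(h_\lambda(x)),\sigma^w}
=\ip{\h_{\lambda_l}\cdots\h_{\lambda_1},A_w}
=\ip{h_\lambda(x),\tF_w(x)} .
\end{equation}
These $h_\lambda(x)$ span $\Lambda_n$, so
$\ip{\kappa(f),\sigma^w}=\ip{f,\tF_w(x)}$ for every $f\in\Lambda_n$.
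Taking $f=s^{(k)}_v(x)$ yields $\kappa(s^{(k)}_v(x))=\sigma_v$. Thus
$\kappa$ carries a basis to a basis, and $\theta=\kappa^{-1}$. The
same identity says that $\theta'$ is the transpose of $\kappa$, so
$\theta'$ is a Hopf isomorphism too.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:annihilate}: a telescoping sum}
\label{sec:annihilate}
For a proper subset $I\subsetneq\Z/n\Z$, let
\[
X_I=\{L_\bullet\in\Fl\mid E_{i-1}\subset L_i\text{ for all }i,
\text{ and }L_i=E_i\text{ for }i\notin I\}.
\]
Here and below we use the same letter for an integer and its residue.

\begin{lemma}\label{lem:tower}
The variety $X_I$ is smooth and equals $X_{w_I}$. For $i\in I$, we have
\[
y_{i+1}\cap[X_I]=[X_{I\setminus\{i\}}]\qquad\text{in }H_*(X_I).
\]
\end{lemma}

\begin{proof}
Choose a cyclically decreasing word $i_1\cdots i_r$ for $I$, and put
$I_p=\{i_1,\dots,i_p\}$. Fix $p$ and let $i=i_p$. Then $i-1\notin I_p$,
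so every chain in $X_{I_p}$ satisfies
$L_{i-1}=E_{i-1}\subset E_i\subset L_{i+1}$. Replacing $L_i$ by $E_i$
(periodically) therefore defines a map $X_{I_p}\to X_{I_{p-1}}$. It is
a $\PP^1$-bundle with fibres $\PP(L_{i+1}/E_{i-1})$, and
$X_{I_p}=\pi_i^{-1}\pi_i(X_{I_{p-1}})$. Since
$X_\emptyset=\{E_\bullet\}$, the first assertion follows from (F2) by
induction on $p$.

On $X_I$ we have $e_i\in E_i\subset L_{i+1}$, so $e_i$ defines a
section of the line bundle $L_{i+1}/L_i$. It vanishes exactly where
$L_i=E_i$, that is, on $X_{I\setminus\{i\}}$. It remains to check that
it vanishes transversally. The smooth projection $X_I\to X_{I_p}$
changes neither $L_i$ nor $L_{i+1}$, so we may check this on
$X_{I_p}$. There, on each fibre $\PP(L_{i+1}/E_{i-1})$, our section is
the section of the tautological quotient bundle defined by a nonzero
vector, and this has a simple zero.
\end{proof}

Let $Y$ be the union of the $X_I$; we now compute in the (co)homology
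of $Y$. Each $L_i/E_{i-1}$ is a line bundle on $Y$, and we put
$u_i=-c_1(L_i/E_{i-1})$. The rank two bundle $L_{i+1}/E_{i-1}$ has the
line subbundle $L_i/E_{i-1}$ and the trivial line subbundle
$E_i/E_{i-1}$. Computing its first Chern class from each of them gives
$-u_i+y_{i+1}=-u_{i+1}$, that is,
\begin{equation}\label{eq:difference}
y_{i+1}=u_i-u_{i+1}.
\end{equation}
If $i\notin I$, then $L_i/E_{i-1}$ is trivial on $X_I$. Together with
Lemma~\ref{lem:tower} and \eqref{eq:difference}, this shows that
\[
u_i\cap[X_I]=
\begin{cases}
[X_{I\setminus\{i\}}]+u_{i+1}\cap[X_I]&\text{if }i\in I,\\
0&\text{if }i\notin I.
\end{cases}
\]
The recursion stops because $I$ is a proper subset, and we obtain
\begin{equation}\label{eq:telescope}
u_i\cap[X_I]=\sum_{a\ge i\,:\ i,i+1,\dots,a\,\in I}[X_{I\setminus\{a\}}].
\end{equation}

Put $\eta_r=\sum_{|I|=r}[X_I]\in H_{2r}(Y)$ and $\eta_{-1}=0$, and sum
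\eqref{eq:telescope} over all $I$ of size $r\le n-1$. Each set $J$ of
size $r-1$ occurs as $I\setminus\{a\}$ exactly once: $a$ must be the
first of $i,i+1,i+2,\dots$ that is not in $J$, and $I=J\cup\{a\}$.
Hence
\[
u_i\cap\eta_r=\eta_{r-1}\qquad\text{for every }i.
\]
The right side does not depend on $i$, so $y_{i+1}\cap\eta_r=0$ by
\eqref{eq:difference}. By Lemma~\ref{lem:tower}, the image of $\eta_r$
in $H_*(\Fl)$ is $\h_r$, and the proposition follows. \qed

\subsection{Proof of Proposition~\ref{prop:coproduct}: projective spaces}
\label{sec:coproduct}
For $0\le r\le n-1$ we have $tE_r\subset E_{-1}$, so each line in
$E_r/E_{-1}$ is of the form $L/E_{-1}$ for a lattice $L\in\Gr$. This
embeds $\PP^r=\PP(E_r/E_{-1})$ in $\Gr$, as a linear subspace of
$\PP^{n-1}$.

Let $I=\{0,\dots,r-1\}$. Every chain in $X_I$ satisfies
$E_{-1}\subset L_0\subset L_r=E_r$. So the $r$-dimensional Schubert
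variety $q(X_I)$ lies in $\PP^r$, and hence equals it. Thus
$\sigma_r=[\PP^r]$. In $\PP^{n-1}$ the classes $[\PP^r]$ are dual to
the powers of the hyperplane class, so the diagonal sends $[\PP^r]$ to
$\sum_{a+b=r}[\PP^a]\otimes[\PP^b]$. Pushing this forward to $\Gr$
proves the proposition. \qed

\section{Consequences and remarks}
\label{sec:final}

The following known results \cite{Bot,Lam06,Lam08} can be read off
from the proof.

\begin{corollary}\
\begin{enumerate}
\item We have $H_*(\Gr)=\Z[\sigma_1,\dots,\sigma_{n-1}]$, a polynomial
ring, and $\theta(\sigma_r)=h_r(x)$.
\item The elements $\h_1,\dots,\h_{n-1}$ commute and are algebraically
independent. The class $j(\sigma_w)$ is the non-commutative $k$-Schur
function, obtained from $s^{(k)}_w(x)$ by substituting $\h_r$ for
$h_r(x)$.
\item If $\{\sigma_\Fl^v\}$ is the basis of $H^*(\Fl)$ dual to
$\{[X_v]\}$, then $\theta'(\iota^*\sigma_\Fl^v)=\tF_v(x)$ for all
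$v\in W_\aff$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) restates that $\kappa$ is an isomorphism. Part (2) holds
because $j\circ\kappa$ is an injective ring homomorphism sending
$h_r(x)$ to $\h_r$. For (3), repeat \eqref{eq:pairing} with
$\iota^*\sigma_\Fl^v$ in place of $\sigma^w$ and $A_v$ in place of
$A_w$.
\end{proof}

\begin{remark}
Up to a shift of indices, $Y$ is the special fibre of the local model
of Drinfeld type (see~\cite{PRS}). In other words, it is the limit of
$\PP^{n-1}\subset\Gr$ under Gaitsgory's central
degeneration~\cite{Gai,Zho}. This picture suggests \eqref{eq:key} for
$r=n-1$, and it motivated the choice of the line bundles
$L_i/E_{i-1}$. The proof does not depend on it.
\end{remark}

\end{document}
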